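\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\U}{\mathbb U}
\newcommand{\diam}{\operatorname{diam}}
\renewcommand{\qedsymbol}{$\lozenge$}

\begin{document}
\title{Compact homogeneity in Urysohn's space: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{MSC: 51F99}

\begin{abstract}
\noindent Melleray proved that a Polish metric space is compact exactly when the isometries of the Urysohn space $\U$ act transitively on its copies in $\U$, and exactly when every Kat\v{e}tov map on every such copy is realized in $\U$. We give a short, self-contained proof. A noncompact space is embedded one point at a time, and new points are placed as close as possible to the successive terms of a dense sequence of $\U$.
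\end{abstract}

\maketitle

\section{Introduction}

\noindent The space $\U$ constructed by Urysohn \cite{Ury} is a complete separable metric space in which every separable metric space embeds, and in which isometries between finite subsets extend to the whole space. Urysohn asked how far this homogeneity goes. It fails for some countable subsets (Mr\'owka \cite{Mro}), but holds for all compact ones (Huhunai\v{s}vili \cite{Huh}). In \cite{Mel}, Melleray made the problem precise in two ways.

\medskip
\noindent\textbf{Question 1.} For which Polish metric spaces $X$ can every copy of $X$ in $\U$ be moved onto every other by an isometry of $\U$?

\medskip
\noindent\textbf{Question 2.} For which Polish metric spaces $X$ can every one-point metric extension of every copy of $X$ be realized inside $\U$?

\medskip
\noindent He showed that both answers are ``the compact spaces'' \cite[Theorem 4.1]{Mel}; the full statement is Theorem \ref{main} below. His proof first reduces Question~1 to Question~2, using the extension of isometry groups due to Kat\v{e}tov and Uspenskij \cite{Kat,Usp}. It then discards the spaces whose set of Kat\v{e}tov maps is not separable, and characterizes the remaining ones. For these, it rebuilds $\U$ around $X$ by a tower of ``saturated'' Kat\v{e}tov maps, whose existence requires a further approximation argument.

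The proof given here needs none of these steps. We fix a dense sequence $(z_n)$ in $\U$ and embed $X$ by the usual induction, except that at stage $n$ we put a new point of $X$ as close to $z_n$ as the triangle inequality allows. This makes $z_n$ collinear with two points of the copy. The copy then misses an explicit one-point extension: the one given by a constant map if $X$ is bounded, and by $1+d(p,\cdot)$ if it is not. The obstruction is invariant under isometries, so the same copy settles both questions.

Several ingredients are not new. Lemma \ref{near} is a standard form of Kat\v{e}tov's observation that one-point extensions can be amalgamated using the sup-metric \cite{Kat}. The compact case is Huhunai\v{s}vili's theorem, and we include the usual proof for completeness. The obstruction we use for unbounded spaces appears, for $X=\N$, in the closing remark of \cite{Mel}, as a consequence of the construction made there. Defeating countably many candidates one at a time is the familiar method of omitting types; Panagiotopoulos \cite{Pan} uses games in this spirit to show that generic isometries of generic subspaces of $\U$ do not extend. Our contribution is to observe that a single placement rule gives the theorem for all noncompact spaces.

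Melleray returned to the subject in \cite{Mel07,Mel08}, and we recall that independent proofs of the theorem have been attributed to Ben Ami and to Henson. We have not been able to consult those accounts, and the comparison above is with \cite{Mel}.

\section{Notations and definitions}

\noindent Metric spaces are assumed to be nonempty, and a \emph{Polish metric space} is a complete separable one. A map is \emph{isometric} if it preserves distances, and is an \emph{isometry} if it is also onto. A \emph{copy} of $X$ is a subset of $\U$ isometric to $X$.

A map $f\colon X\to\R$ is a \emph{Kat\v{e}tov map} if
\[
|f(x)-f(y)|\le d(x,y)\le f(x)+f(y)\qquad(x,y\in X).
\]
We write $E(X)$ for the set of these maps. If $A\subseteq\U$, a point $z\in\U$ \emph{realizes} $f\in E(A)$ when $d(z,a)=f(a)$ for all $a\in A$. All we use about $\U$ is that it is a Polish metric space with the following two properties \cite{Ury}.
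\begin{itemize}
\item[--] \emph{Finite injectivity}: each Kat\v{e}tov map on a finite subset of $\U$ is realized.
\item[--] \emph{Universality}: each separable metric space has a copy.
\end{itemize}

Isometric maps are extended in the usual way. Let $A\subseteq X$, let $\varphi\colon A\to\U$ be isometric, and let $x\in X$. Then $\varphi(a)\mapsto d(x,a)$ is a Kat\v{e}tov map on $\varphi(A)$, and any point realizing it may be taken as $\varphi(x)$. If $A$ is dense in $X$, then $\varphi$ extends isometrically to $X$, because $\U$ is complete.

The next lemma provides a realization as close as possible to a given point.

\begin{lem}\label{near}
Let $F\subseteq\U$ be finite, $f\in E(F)$ and $z\in\U$. Then $f$ is realized by a point $y$ such that
\[
d(y,z)=\max_{a\in F}|f(a)-d(z,a)|.
\]
\end{lem}

\begin{proof}
Call this maximum $t$. For all $a,b\in F$,
\[
|f(b)-d(z,b)|\le|f(b)-d(a,b)|+|d(a,b)-d(z,b)|\le f(a)+d(z,a).
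\]
Hence $|f(a)-d(z,a)|\le t\le f(a)+d(z,a)$ for all $a\in F$. These are the triangle inequalities for the three numbers $t$, $f(a)$, $d(z,a)$, and they force $t=f(z)$ if $z\in F$. So $z\mapsto t$ extends $f$ to a Kat\v{e}tov map on $F\cup\{z\}$, which is realized by finite injectivity.
\end{proof}

\section{The limits of homogeneity}

\subsection{Reducing the problem}

\begin{thm}[Melleray]\label{main}
For a Polish metric space $X$, these four conditions are equivalent:
\begin{itemize}
\item[(a)] $X$ is compact.
\item[(b)] Every isometry between two copies of $X$ extends to an isometry of $\U$.
\item[(c)] Any copy of $X$ is mapped onto any other by some isometry of $\U$.
\item[(d)] Every Kat\v{e}tov map on every copy of $X$ is realized in $\U$.
\end{itemize}
\end{thm}

\noindent We begin with the classical implications.

\medskip
\noindent (a)$\Rightarrow$(d). Let $K\subseteq\U$ be compact and $f\in E(K)$. Choose finite sets $F_0\subseteq F_1\subseteq\dots\subseteq K$ such that each point of $K$ is within $2^{-n}$ of $F_n$, and let $y_0$ realize $f|_{F_0}$. If $y_n$ realizes $f|_{F_n}$, then the $2$-Lipschitz map $f-d(y_n,\cdot)$ vanishes on $F_n$, so its absolute value is at most $2^{1-n}$ on $K$. Lemma \ref{near} therefore gives $y_{n+1}$ realizing $f|_{F_{n+1}}$, with $d(y_n,y_{n+1})\le2^{1-n}$. The sequence $(y_n)$ converges, and its limit realizes $f$.

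\medskip
\noindent (a)$\Rightarrow$(b). By the previous paragraph, an isometry between compact subsets of $\U$ can be extended so as to add any given point to its domain, or to its range; both sets remain compact. Doing this alternately along a dense sequence yields an isometry between two dense subsets of $\U$. By completeness, it extends to an isometry of $\U$.

\medskip
\noindent Since (b)$\Rightarrow$(c) is immediate, what is left is to show that (c) and (d) both fail when $X$ is not compact.

\subsection{Copies without remote points}

Let $Y\subseteq\U$. We call a point $w\in\U$ \emph{remote from $Y$} if either
\begin{itemize}
\item[--] $Y$ is bounded, and $d(w,y)=\diam Y$ for all $y\in Y$; or
\item[--] $Y$ is unbounded, and $d(w,y)+d(w,y')\ge d(y,y')+2$ for all $y,y'\in Y$.
\end{itemize}

\begin{prop}\label{key}
Every noncompact Polish metric space $X$ has a copy $Y$ such that no point of $\U$ is remote from $Y$.
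\end{prop}

\begin{proof}
Being complete and not compact, $X$ is not totally bounded. Fix $\varepsilon>0$ such that no finite family of open balls of radius $\varepsilon$ covers $X$. Let $(p_n)$ be dense in $X$ and $(z_n)$ be dense in $\U$.

We define an isometric map $\varphi$ on an increasing sequence of finite sets $F_n\subseteq X$, starting with $F_0=\{p_0\}$ and any value $\varphi(p_0)\in\U$. Given $\varphi$ on $F_n$, choose $x_n\in X$ such that, for all $a\in F_n$,
\[
\begin{array}{ll}
d(x_n,a)\ge\varepsilon &\text{if $X$ is bounded,}\\[2pt]
d(x_n,a)>d(z_n,\varphi(a)) &\text{if $X$ is unbounded.}
\end{array}
\]
Apply Lemma \ref{near} to the point $z_n$ and the Kat\v{e}tov map $\varphi(a)\mapsto d(x_n,a)$ on $\varphi(F_n)$, and let $\varphi(x_n)$ be the resulting point $y_n$. If the maximum in the lemma is attained at $b_n\in\varphi(F_n)$, we have
\begin{equation}\label{line}
d(z_n,y_n)=|d(y_n,b_n)-d(z_n,b_n)|.\tag{$*$}
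\end{equation}
Then extend $\varphi$ to $F_{n+1}=F_n\cup\{x_n,p_{n+1}\}$ by finite injectivity.

The union of the $F_n$ is dense in $X$, so $\varphi$ extends to an isometric map $X\to\U$. Let $Y$ be its image; it contains all the points $y_n$ and $b_n$. Suppose that $w$ is remote from $Y$, and put $\delta_n=d(w,z_n)$.

If $X$ is bounded, with diameter $D$, then $d(w,y_n)=d(w,b_n)=D$ and $\varepsilon\le d(y_n,b_n)\le D$. By \eqref{line},
\[
D-\delta_n\le d(z_n,y_n)\le|d(y_n,b_n)-D|+\delta_n\le D-\varepsilon+\delta_n,
\]
so $\delta_n\ge\varepsilon/2$ for all $n$.

If $X$ is unbounded, the choice of $x_n$ turns \eqref{line} into $d(z_n,y_n)+d(z_n,b_n)=d(y_n,b_n)$. Hence
\[
d(y_n,b_n)+2\le d(w,y_n)+d(w,b_n)\le d(y_n,b_n)+2\delta_n,
\]
so $\delta_n\ge1$ for all $n$.

In both cases we contradict the density of $(z_n)$.
\end{proof}

\subsection{End of the proof of Theorem \ref{main}}

Assume that $X$ is not compact, and let $Y$ be the copy given by Proposition \ref{key}. Pick $p\in Y$ and define, for $y\in Y$,
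\[
f(y)=\begin{cases}\diam Y&\text{if $Y$ is bounded,}\\ 1+d(p,y)&\text{if $Y$ is unbounded.}\end{cases}
\]
This is a positive Kat\v{e}tov map, and in the second case $f(y)+f(y')\ge d(y,y')+2$. A point realizing $f$ would thus be remote from $Y$, so (d) fails.

Now adjoin to $Y$ an abstract point at distance $f(y)$ from each $y\in Y$, and embed the resulting space in $\U$ by universality. We obtain a copy $Y'$ of $X$, together with a point $w$ remote from $Y'$. An isometry of $\U$ mapping $Y'$ onto $Y$ would send $w$ to a point remote from $Y$. So (c) fails too, and the theorem is proved.\hfill$\lozenge$

\medskip
\noindent\textbf{Remark.} When $X$ is unbounded, each $z_n$ lies between two points of $Y$. By density,
\[
\inf_{y,y'\in Y}\big(d(y,z)+d(z,y')-d(y,y')\big)=0\qquad\text{for all }z\in\U.
\]
Thus every unbounded Polish metric space has a copy with the property noted for $\N$ at the end of \cite{Mel}.

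\begin{thebibliography}{9}

\bibitem{Huh} G.~E. Huhunai\v{s}vili, \emph{On a property of Uryson's universal metric space} (Russian), Dokl. Akad. Nauk SSSR \textbf{101} (1955), 607--610.

\bibitem{Kat} M. Kat\v{e}tov, \emph{On universal metric spaces}, in: General Topology and its Relations to Modern Analysis and Algebra VI (Prague, 1986), Heldermann, Berlin, 1988, 323--330.

\bibitem{Mel} J. Melleray, \emph{Geometry in Urysohn's universal metric space}, arXiv:math/0505508 (2005).

\bibitem{Mel07} J. Melleray, \emph{On the geometry of Urysohn's universal metric space}, Topology Appl. \textbf{154} (2007), 384--403.

\bibitem{Mel08} J. Melleray, \emph{Some geometric and dynamical properties of the Urysohn space}, Topology Appl. \textbf{155} (2008), 1531--1560.

\bibitem{Mro} S. Mr\'owka, \emph{Solution d'un probl\`eme d'Urysohn concernant les espaces m\'etriques universels}, Bull. Acad. Polon. Sci. Cl. III \textbf{1} (1953), 233--234.

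\bibitem{Pan} A. Panagiotopoulos, \emph{Extendability of automorphisms of generic substructures}, arXiv:1404.1427 (2014).

\bibitem{Ury} P.~S. Urysohn, \emph{Sur un espace m\'etrique universel}, Bull. Sci. Math. \textbf{51} (1927), 43--64 and 74--90.

\bibitem{Usp} V.~V. Uspenskij, \emph{On the group of isometries of the Urysohn universal metric space}, Comment. Math. Univ. Carolin. \textbf{31} (1990), 181--182.

\end{thebibliography}

\end{document}
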